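\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\boldsymbol{s}}

\begin{document}
\title[Transfer matrices and minors]{Equivariant quantum cohomology and the
minors of a bidiagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov and Korff showed that the transfer matrices of two five-vertex
models, the vicious and the osculating walkers, generate the equivariant
quantum cohomology of the Grassmannian, and they determined the operators
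which represent Schubert classes. We give a short proof of this theorem. One
transfer matrix consists of the minors of a cyclic bidiagonal matrix and the
other of the complementary minors, so that the Givental-Kim relations become
Laplace's expansion of a determinant. A Vandermonde argument carries the
result over to geometry. The only quantum product needed is the Chevalley
rule, whose proof is included. We use no Yang-Baxter equation, no Bethe
ansatz and no previously known presentation of the quantum ring.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant quantum cohomology of the Grassmannian was described by
generators and relations by Givental and Kim \cite{GiKi}. Its Schubert
calculus was developed by Mihalcea \cite{Mi06,Mi08}, following the
non-equivariant work of Bertram \cite{Bertram} and Buch \cite{Buch}. A third
description comes from statistical mechanics. Extending \cite{KS,Korff},
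Gorbounov and Korff \cite[Thm 1.2]{GK} identified the ring with the algebra
generated by the transfer matrices of two models of lattice paths on a
cylinder. This article is about the proof of their theorem.\smallskip

In \cite{GK} the transfer matrices are shown to commute by means of several
Yang-Baxter equations. They are then diagonalised by the Bethe ansatz over a
field of Puiseux series, and the eigenvectors are compared with the
idempotents of a known presentation of the ring. It is also remarked there
that the comparison could be made with Mihalcea's characterisation of the
ring by its Chevalley rule \cite[Cor 7.1]{Mi06}, which rests on a recursion
for the structure constants. Later treatments construct the Yang-Baxter
algebra by convolution \cite{GKS} or, in quantum K-theory, combine the
quantum-equals-classical theorem with the left Weyl group action
\cite{GKM}.\smallskip

Closest to our approach is the work of Korff and Vasilev \cite{KV}. They build
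the ring on an exterior power, using the matrix called $Y$ below, and
recognise it through \cite[Cor 7.1]{Mi06}. They reach the lattice models
through a Clifford algebra action and the results of \cite{GKS}. The exterior
power model itself is older. It is due to Gatto and Santiago \cite{GS} and to
Laksov and Thorup \cite{LT}, and Laksov \cite{Laksov} applied it to the
equivariant quantum ring; see also \cite{BCK,GM}.\smallskip

We start instead from the vertex weights and read off from them that both
transfer matrices are matrices of minors. After this the theorem follows from
classical determinant identities and the Chevalley rule. The Yang-Baxter
equations, the Bethe ansatz, the convolution and Clifford constructions and
the recursion for structure constants all drop out. The presentation of
\cite{GiKi} and the Giambelli formula of \cite{Mi08} are obtained along the
way and are not assumed.

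\subsection{Overview of the main result}

Fix $N=n+k$ with $n,k\geq1$; for $n=0,N$ the Grassmannian is a point and
there is nothing to prove. Put $\Lambda=\mathbb{Z}[t_1,\ldots,t_N]$ and
$R=\Lambda[q]$, graded by $\deg t_j=1$ and $\deg q=N$. The parameters $T_j$ of
\cite{GK,Mi06} are $T_j=t_{N+1-j}$. We identify a partition $\lambda$ in the
$n\times k$ box with the set
\[
I=\{\ell_1<\cdots<\ell_n\}\subset[N]=\{1,\ldots,N\},\qquad
\ell_a=\lambda_{n+1-a}+a,
\]
and use either as a label.

\subsubsection{The ring}

Let $T=(\mathbb{C}^*)^N$ act diagonally on $\mathbb{C}^N$, with basis
$f_1,\ldots,f_N$ and $c_1^T(\mathbb{C}f_j)=-t_j$. Put
$F^j=\langle f_j,\ldots,f_N\rangle$. The Schubert class
$\sigma_\lambda=\sigma_I$ is the equivariant class of
\[
X_I=\{W\in\Gr_{n,N}:\ \dim(W\cap F^{\ell_a})\geq n+1-a\text{ for all }a\}.
\]
The ring $QH=QH_T^*(\Gr_{n,N})$ is the free $R$-module $H_T^*(\Gr_{n,N})[q]$
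on these classes. Its product $*$ is graded, commutative and associative, has
unit $\sigma_\emptyset$, and reduces to the cup product at $q=0$; see
\cite{Kim} and \cite[\S3]{Mi06}. The Givental-Kim generators
$a_1,\ldots,a_n$ and $b_1,\ldots,b_k$ are the equivariant Chern classes of the
tautological subbundle and quotient bundle. We set $a_0=b_0=1$.

\subsubsection{The operators}

Let $\cV_n$ be the free $R$-module with basis $|\lambda\rangle=|I\rangle$. On
it act the transfer matrices $E(x)=\sum_rE_rx^r$ and $H(x)=\sum_rH_rx^r$ of
the osculating and the vicious walkers, defined in \eqref{transfer} below.
Let $\mathbb{P}_n\subset\End_R\cV_n$ be the $R$-algebra generated by
$E_1,\ldots,E_n,H_1,\ldots,H_k$. Put
$S_\mu=\det(E_{\mu'_i-i+j})_{1\leq i,j\leq k}$, where $\mu'$ is the conjugate
partition, and
\begin{equation}\label{Stilde}
\tilde S_\lambda=\sum_{\mu\subseteq\lambda}(-1)^{|\lambda/\mu|}
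\det\bigl(e_{\lambda_i-\mu_j-i+j}(t_1,\ldots,t_{\lambda_i+n-i})\bigr)
_{1\leq i,j\leq n}\,S_\mu .
\end{equation}
Here $e_r$ is the elementary symmetric polynomial, and $e_r$ and $E_r$ vanish
for $r<0$.

\begin{theorem}[Gorbounov-Korff]\label{main}
There is an isomorphism of $R$-algebras $\varphi:\mathbb{P}_n\to QH$ with
\[
\varphi(E_i)=(-1)^ia_i,\qquad\varphi(H_j)=b_j,\qquad
\varphi(\tilde S_\lambda)=\sigma_\lambda .
\]
Under the identification $|\lambda\rangle=\sigma_\lambda$, each
$G\in\mathbb{P}_n$ is quantum multiplication by $\varphi(G)$. The ideal of
relations among the $a_i,b_j$ is generated by the coefficients of the identity
\begin{equation}\label{GiKi}
\Bigl(\sum_{i=0}^na_ix^i\Bigr)\Bigl(\sum_{j=0}^kb_jx^j\Bigr)
=\prod_{j=1}^N(1-xt_j)+(-1)^nqx^N .
\end{equation}
\end{theorem}

Our signs are those of the generating identity \cite[(1.3)]{GK}. The relations
as listed in \cite[(1.2)]{GK} differ from it by $T\mapsto-T$.

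\subsection{Structure of the article}

\begin{description}
\item[Section 2] We express the two transfer matrices through minors and deduce
the relation between them.

\item[Section 3] We realise the states as alternating polynomials and show that
$\tilde S_\lambda|\emptyset\rangle=|\lambda\rangle$.

\item[Section 4] We complete the proof of Theorem \ref{main}, and recall how
the Chevalley rule is proved.

\item[Section 5] We derive two further results of \cite{GK}, on partition
functions and on the affine symmetric group. They are not needed for Theorem
\ref{main}.
\end{description}

\section{Vicious and osculating walkers}

\subsection{Monodromy and transfer matrices}

Let $V=\mathbb{Z}v_0\oplus\mathbb{Z}v_1$, and define $\sigma^\pm\in\End V$ by
$\sigma^+v_0=v_1$, $\sigma^-v_1=v_0$ and $\sigma^+v_1=\sigma^-v_0=0$. For
$I\subset[N]$ let $|I\rangle\in V^{\otimes N}$ have $v_1$ at the sites in $I$
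and $v_0$ elsewhere. Then $\cV=R\otimes V^{\otimes N}=\bigoplus_m\cV_m$. The
two models of \cite{GK} are given by
\[
L_j=\begin{pmatrix}1-xt_j\sigma_j^-\sigma_j^+&x\sigma_j^+\\
\sigma_j^-&x\sigma_j^-\sigma_j^+\end{pmatrix},\qquad
L'_j=\begin{pmatrix}1+xt_j\sigma_j^+\sigma_j^-&x\sigma_j^+\\
\sigma_j^-&x\sigma_j^+\sigma_j^-\end{pmatrix},
\]
where $\sigma_j^\pm$ acts at site $j$, and rows and columns are numbered
$0,1$. The monodromy matrices are $M=L_N\cdots L_1$ and $M'=L'_N\cdots L'_1$,
and the transfer matrices are
\begin{equation}\label{transfer}
H(x)=M_{00}+qM_{11},\qquad E(x)=M'_{00}+qM'_{11}.
\end{equation}

The first lemma says that an osculating walker either stays in place or moves
one step. For $K\subset[N]$ let $K+1$ be its shift modulo $N$.

\begin{lemma}\label{hop}
For every $I\subset[N]$,
\begin{equation}\label{Ehop}
E(x)|I\rangle=\sum_Kx^{|K|}q^{|K\cap\{N\}|}\prod_{j\in I\setminus K}(1+xt_j)\,
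\bigl|(I\setminus K)\cup(K+1)\bigr\rangle,
\end{equation}
where $K$ runs over the subsets of $I$ such that $K+1$ is disjoint from
$I\setminus K$.
\end{lemma}

\begin{proof}
Multiplying out the matrices gives
\begin{equation}\label{expand}
E(x)=\sum_{\varepsilon\in\{0,1\}^N}q^{\varepsilon_N}
\prod_{j=1}^N(L'_j)_{\varepsilon_j\varepsilon_{j-1}},\qquad
\varepsilon_0=\varepsilon_N.
\end{equation}
Put $K=\{j:\varepsilon_j=1\}$. The corresponding product first applies
$\sigma_j^-$ for all $j\in K$ and then $x\sigma_j^+$ for all $j\in K+1$. Each
of the other sites contributes $1+xt_j$ if it is occupied and $1$ if it is
empty.
\end{proof}

\subsection{Transfer matrices as minors}

Let $U$ be the free $R$-module with basis $u_1,\ldots,u_N$, and define the
cyclic bidiagonal matrix $Y=Y_n(t)$ by
\begin{equation}\label{Y}
Yu_j=t_ju_j+u_{j+1},\qquad u_{N+1}:=(-1)^{n-1}q\,u_1 .
\end{equation}
Identify $\cV_n$ with $\bigwedge^nU$ by
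$|I\rangle=u_{\ell_1}\wedge\cdots\wedge u_{\ell_n}$. We write $[g]_{J,I}$ for
the minor of a matrix $g$ with rows $J$ and columns $I$. We write $I^c$ for
the complement of $I$ and $\Sigma I$ for the sum of its elements.

\begin{proposition}\label{minors}
On $\cV_n$ we have $E(x)=\bigwedge^n(1+xY)$ and
\[
\langle J|H(x)|I\rangle=(-1)^{\Sigma I+\Sigma J}\,[1-xY]_{I^c,J^c}.
\]
In particular $E_0=H_0=1$, and $E(x),H(x)$ have degrees at most $n,k$.
\end{proposition}

\begin{proof}
Expand $\bigwedge_{j\in I}\bigl((1+xt_j)u_j+xu_{j+1}\bigr)$, and let $K$ be the
set of $j$ for which the second summand is chosen. The term vanishes if $K+1$
meets $I\setminus K$. Otherwise its factors are in increasing order, except
that for $N\in K$ the last one must be moved past the other $n-1$. This
cancels the sign in \eqref{Y}, and we obtain \eqref{Ehop}.

Reflection of $2\times2$ matrices in the antidiagonal fixes $1,\sigma^+$ and
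$\sigma^-$, and exchanges $\sigma^+\sigma^-$ with $\sigma^-\sigma^+$. Together
with $t_j\mapsto-t_j$ it turns each entry of $L'_j$ into the same entry of
$L_j$. Apply it at every site in \eqref{expand}, and use the first part on
$\cV_k$. This gives
\[
\langle J|H(x)|I\rangle=\langle I^c|E(x)|J^c\rangle\big|_{t\mapsto-t}
=[1+xY_k(-t)]_{I^c,J^c}.
\]
Finally, $1+xY_k(-t)$ is the conjugate of $1-xY_n(t)$ by
$\operatorname{diag}((-1)^j)$. This is clear for all entries but the corner,
where it reads $(-1)^{k-1}qx=(-1)^{N+1}(-1)^{n}qx$.
\end{proof}

\begin{corollary}[functional relation]\label{laplace}
On $\cV_n$,
\begin{equation}\label{HE}
H(x)E(-x)=\det(1-xY)=\prod_{j=1}^N(1-xt_j)+(-1)^nqx^N .
\end{equation}
\end{corollary}

\begin{proof}
The first equality is Laplace's expansion
\[
\sum_I(-1)^{\Sigma I+\Sigma J}[g]_{I^c,J^c}\,[g]_{I,K}=\delta_{JK}\det g
\]
for $g=1-xY$. For the second, only the identity and one $N$-cycle contribute
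to the determinant. The cycle gives $(-1)^{N-1}(-x)^N(-1)^{n-1}q$.
\end{proof}

\begin{remark}
That non-intersecting paths are counted by minors is a classical principle
\cite{GV}, and fermionic expressions for these transfer matrices are given in
\cite[App.~C]{KV}. What matters here is that Proposition \ref{minors} comes
directly from the weights, before anything else is known about the models.
\end{remark}

\section{Factorial Schur functions}

Write $(y|t)^m=(y-t_1)\cdots(y-t_m)$ and $P(y)=(y|t)^N+(-1)^nq$. Identify $U$
with $R[y]/(P)$ by $u_j=(y|t)^{j-1}$. Then \eqref{Y} says that $Y$ is
multiplication by $y$. Since $U$ is free, the map
$g_1\wedge\cdots\wedge g_n\mapsto\det(g_i(y_j))$ embeds $\cV_n$ in the
commutative ring
\[
U^{\otimes n}=R[y_1,\ldots,y_n]/(P(y_1),\ldots,P(y_n)),
\]
which is graded by $\deg y_j=1$. This is the model of \cite{LT,Laksov,KV}.

\begin{lemma}[integrability]\label{commute}
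The operator $E_r$ is multiplication by $e_r(y_1,\ldots,y_n)$. The algebra
$\mathbb{P}_n$ is generated by the $E_r$ and is commutative. Both $E_r$ and
$H_r$ are homogeneous of degree $r$.
\end{lemma}

\begin{proof}
By Proposition \ref{minors}, $E(x)$ multiplies the $j$th column of
$(g_i(y_j))$ by $1+xy_j$. So it multiplies the determinant by
$\prod_j(1+xy_j)$. Inverting the power series $E(-x)$ in \eqref{HE} expresses
$H_r$ as a polynomial in the $E_i$ over $R$, homogeneous of degree $r$.
\end{proof}

\begin{lemma}\label{giambelli}
For all $\lambda$ we have $\tilde S_\lambda|\emptyset\rangle=|\lambda\rangle$.
\end{lemma}

\begin{proof}
Let $\epsilon=(-1)^{n(n-1)/2}$. Reversing the order of the rows gives
\[
|\lambda\rangle=\epsilon\det\bigl((y_j|t)^{\lambda_i+n-i}\bigr),\qquad
|\emptyset\rangle=\epsilon\det\bigl(y_j^{\,n-i}\bigr),
\]
where the second formula also uses row operations. By Lemma \ref{commute} and
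the dual Jacobi-Trudi formula \cite[I.(3.5)]{Mac}, $S_\mu$ is multiplication
by the Schur polynomial $\det(y_j^{\mu_i+n-i})/\det(y_j^{n-i})$. Hence
$S_\mu|\emptyset\rangle=\epsilon\det(y_j^{\mu_i+n-i})$.

Now insert $(y|t)^m=\sum_r(-1)^re_r(t_1,\ldots,t_m)y^{m-r}$ into the
determinant for $|\lambda\rangle$ and apply the Cauchy-Binet formula. The
coefficient of $S_\mu|\emptyset\rangle$ is the signed determinant in
\eqref{Stilde}. It vanishes unless $\mu\subseteq\lambda$, because
$\mu_r>\lambda_r$ makes all entries with $i\geq r\geq j$ zero.
\end{proof}

The last step is Macdonald's expansion \cite[(6.18)]{MacVar} of the factorial
Schur function
$s_\lambda(y|t)=\det((y_j|t)^{\lambda_i+n-i})/\det(y_j^{n-i})$. Thus
$\tilde S_\lambda$ is multiplication by $s_\lambda(y|t)$.

\section{Identification with $QH_T^*(\Gr_{n,N})$}

\subsection{The divisor class}

Put $c=-a_1=\sigma_{(1)}+t_1+\cdots+t_n$ and $t_I=\sum_{i\in I}t_i$. The
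following rule is the equivariant quantum Pieri rule of \cite[\S1.1]{Mi06},
written in terms of sets. Its proof is recalled in Section \ref{sec:chev}.

\begin{proposition}[Chevalley rule]\label{chev}
With $i+1$ read modulo $N$,
\begin{equation}\label{chevalley}
c*\sigma_I=t_I\,\sigma_I+\sum_{i\in I,\ i+1\notin I}q^{\delta_{iN}}\,
\sigma_{(I\setminus\{i\})\cup\{i+1\}} .
\end{equation}
\end{proposition}

Let $\rho_I:QH\to\Lambda$ be the ring homomorphism which sets $q=0$ and
restricts to the fixed point $W_I=\langle f_i:i\in I\rangle$. The fibres of
the two tautological bundles at this point are $W_I$ and $\mathbb{C}^N/W_I$,
so
\begin{equation}\label{restrict}
\sum_i\rho_I(a_i)x^i=\prod_{j\in I}(1-xt_j),\qquad
\sum_i\rho_I(b_i)x^i=\prod_{j\notin I}(1-xt_j).
\end{equation}
In particular $\rho_I(c)=t_I$.

The next lemma expresses the fact that divisor classes generate the localised
ring. This idea is due to Ciocan-Fontanine, Kim and Sabbah \cite{CKS}; see
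also \cite{BCMP}.

\begin{lemma}\label{vandermonde}
\begin{itemize}
\item[(i)] An $R$-linear map $G:QH\to QH$ which commutes with multiplication
by $c$ is multiplication by $G(1)$.
\item[(ii)] A homogeneous class of degree less than $N$ is determined by its
images under the $\rho_I$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\leq m<\binom Nn$ write
$c^{*m}=\sum_\lambda\kappa_{m\lambda}\sigma_\lambda$. Applying the $\rho_I$
gives an identity of square matrices
\[
(t_I^{\,m})_{m,I}=(\kappa_{m\lambda}|_{q=0})_{m,\lambda}\cdot
(\rho_I(\sigma_\lambda))_{\lambda,I}.
\]
The left side is a Vandermonde matrix with distinct nodes $t_I$. Hence both
matrices on the right have nonzero determinant.

It follows that the $c^{*m}$ form a basis of $QH$ over the fraction field of
$R$. Since $G(c^{*m})=c^{*m}*G(1)$ and $QH$ is free over $R$, we obtain (i). A
class of degree less than $N$ does not involve $q$, so (ii) follows from
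$\det(\rho_I(\sigma_\lambda))\neq0$.
\end{proof}

\subsection{The canonical isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\cV_n$ with $QH$ by $|\lambda\rangle=\sigma_\lambda$. The coefficient
of $x$ in \eqref{Ehop} is the right side of \eqref{chevalley}, so $E_1$ is
multiplication by $c$. By Lemmas \ref{commute} and \ref{vandermonde}(i), every
$G\in\mathbb{P}_n$ is multiplication by
\[
\varphi(G):=G|\emptyset\rangle .
\]
Hence $\varphi$ is an injective homomorphism of $R$-algebras. Lemma
\ref{giambelli} gives $\varphi(\tilde S_\lambda)=\sigma_\lambda$, so $\varphi$
is an isomorphism.

To find the images of the generators, apply $\rho_I\varphi$ to \eqref{HE}. We
obtain a factorisation of $\prod_j(1-xt_j)$ into two polynomials with constant
term $1$. By unique factorisation in $\Lambda[x]$ there is a set $J$ with
\[
\rho_I\varphi(E(-x))=\prod_{j\in J}(1-xt_j),\qquad
\rho_I\varphi(H(x))=\prod_{j\notin J}(1-xt_j).
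\]
The coefficient of $x$ gives $t_J=\rho_I(c)=t_I$, so $J=I$. The classes
$\varphi(E_i)$ and $\varphi(H_j)$ are homogeneous of degrees $i\leq n<N$ and
$j\leq k<N$. By \eqref{restrict} and Lemma \ref{vandermonde}(ii), they equal
$(-1)^ia_i$ and $b_j$.

It remains to determine the relations. Let $\mathcal{A}$ be the graded
$R$-algebra defined by generators $a_i,b_j$ and the relations \eqref{GiKi}. By
\eqref{HE} it maps onto $\mathbb{P}_n\cong QH$. Setting $t=q=0$ in
$\mathcal{A}$ gives Borel's presentation of $H^*(\Gr_{n,N};\mathbb{Z})$, which
is spanned by $\binom Nn$ homogeneous elements. By induction on the degree,
their lifts span $\mathcal{A}$ over $R$. A surjection from a module with
$\binom Nn$ generators onto a free module of that rank is bijective.
\end{proof}

\begin{example}
Take $N=4$, $n=2$ and write $t_{ij}=t_i-t_j$. The operator $\tilde S_{(2,1)}$
is multiplication by $(y_1-t_1)(y_2-t_1)(y_1+y_2-t_2-t_3)$. The last factor
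sends $|(2,1)\rangle=u_2\wedge u_4$ to
$t_{43}\,u_2\wedge u_4+u_3\wedge u_4+q\,u_1\wedge u_2$. The other two act as
$\bigwedge^2(Y-t_1)$, and we find
\[
\sigma_{(2,1)}*\sigma_{(2,1)}=t_{41}^2\sigma_{(2,2)}
+t_{21}t_{41}t_{43}\sigma_{(2,1)}
+q\bigl(\sigma_{(2)}+\sigma_{(1,1)}+t_{41}\sigma_{(1)}+t_{21}t_{43}\bigr),
\]
in agreement with \cite[\S6.3]{GK}.
\end{example}

\subsection{Proof of the Chevalley rule}\label{sec:chev}

We include the argument to show how little geometry is involved. It is Buch's
kernel method \cite{Buch}, as applied by Mihalcea \cite{Mi06}. We use the
standard fact that an equivariant class which vanishes outside a closed union
$Z$ of Schubert cells is a $\Lambda$-combination of the $\sigma_J$ with
$X_J\subset Z$.

\begin{proof}[Proof of Proposition \ref{chev}]
Let $I$ correspond to $\lambda$. By definition, the coefficient of $q^d$ in
$c*\sigma_\lambda$ is
\[
\gamma_d=\ev_{3*}(\ev_1^*\sigma_\lambda\cdot\ev_2^*c),
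\]
where the $\ev_i$ are the evaluation maps of
$\overline{\mathcal{M}}_{0,3}(\Gr_{n,N},d)$. It has degree $|\lambda|+1-dN$.

The class $\gamma_0=c\,\sigma_I$ is supported on $X_I$. It is therefore a
multiple of $\sigma_I$ plus an integer combination of Schubert classes of
degree $|\lambda|+1$. Restriction to $W_I$ shows that the multiple is $t_I$,
and the ordinary Pieri rule gives the integers. These are the terms of
\eqref{chevalley} without $q$.

For $d>n$ the degree of $\gamma_d$ is negative, so let $1\leq d\leq n$. On a
component $\mathbb{P}^1$ of degree $e$ the tautological subbundle splits as
$\bigoplus\mathcal{O}(-m_i)$ with $m_i\geq0$ and $\sum m_i=e$. At least $n-e$
summands are trivial, and they span a constant subspace of $\mathbb{C}^N$.
Passing along a chain of components, we see that any two points $W,W'$ in the
image of a stable map of degree $d$ satisfy $\dim(W\cap W')\geq n-d$. If
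$W\in X_I$, then $\dim(W'\cap F^{\ell_a})\geq n+1-a-d$ for all $a$. So
$\gamma_d$ is supported on the locus defined by these inequalities, and it
involves only classes $\sigma_\nu$ with $\nu_i\geq\lambda_{i+d}-d$ for
$i\leq n-d$. For such a class
\[
|\lambda|+1-dN\ \geq\ |\nu|\ \geq\ |\lambda|-dk-d(n-d)\ =\ |\lambda|+d^2-dN .
\]
This forces $d=1$, $\lambda_1=k$ and
$\nu=(\lambda_2-1,\ldots,\lambda_n-1,0)$. In terms of sets, $N\in I$,
$1\notin I$, and $\nu$ corresponds to $J=\{1,\ell_1,\ldots,\ell_{n-1}\}$.

The coefficient of $\sigma_J$ in $\gamma_1$ has degree zero, so it is an
ordinary Gromov-Witten invariant. Opposite flags are in general position, and
a line meets a general hyperplane once. By \cite[Lemma 14]{FP} the coefficient
is thus the number of lines through a point $W\in X_I$ and a point $W'$ of the
opposite Schubert variety of $J$. The points of such a line share a subspace
$K$ of dimension $n-1$, and for $a<n$
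\[
\dim(K\cap F^{\ell_a})\geq n-a,\qquad
\dim(K\cap\langle f_1,\ldots,f_{\ell_a}\rangle)\geq a .
\]
These two subspaces of $K$ intersect nontrivially, so $f_{\ell_a}\in K$. Also
$f_N\in W$ and $f_1\in W'$. Hence $W=W_I$ and $W'=W_J$, and exactly one line
joins them.
\end{proof}

\section{Further consequences}

\subsection{Partition functions}

Put $\tilde H(x)=x^kH(x^{-1})$. The matrix elements of
$\tilde H(x_1)\cdots\tilde H(x_n)$ are the partition functions of the vicious
walkers on a cylinder with $n$ rows. By Theorem \ref{main}, the following
identity exhibits them as generating functions of equivariant Gromov-Witten
invariants, as in \cite[\S6.4]{GK}. Let $\nu^\vee$ be the complement of $\nu$
in the box.

\begin{corollary}
On $\cV_n$ we have
$\tilde H(x_1)\cdots\tilde H(x_n)=\sum_\nu s_{\nu^\vee}(x|T)\,\tilde S_\nu$.
\end{corollary}

\begin{proof}
We work over the fraction field of $R[x_1,\ldots,x_n]$. A telescoping sum
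gives $P(x_i)/(x_i-y)=\sum_{j=1}^N(x_i|T)^{N-j}u_j$ in $U$. Taking the wedge
product over $i$, we obtain
\[
\det\Bigl(\frac{P(x_i)}{x_i-y_j}\Bigr)
=\prod_{i<j}(x_i-x_j)\sum_\nu s_{\nu^\vee}(x|T)\,|\nu\rangle .
\]
By \eqref{HE}, $\tilde H(x_i)$ is multiplication by
$P(x_i)/\prod_j(x_i-y_j)$. Since $|\emptyset\rangle=\prod_{i<j}(y_j-y_i)$,
Cauchy's determinant shows that the left side is
$\prod_{i<j}(x_i-x_j)\,\tilde H(x_1)\cdots\tilde H(x_n)|\emptyset\rangle$. So
the two operators agree on $|\emptyset\rangle$, and $\varphi$ is injective.
\end{proof}

\subsection{Bethe vectors and the affine symmetric group}

By Hensel's lemma, $P$ has a unique root $z_j\in\mathbb{Q}(t)[[q]]$ with
constant term $t_j$. Over $\mathbb{F}=\mathbb{Q}(t)((q))$ the vectors
$w_j=P(y)/(y-z_j)$ form an eigenbasis of $Y$. Hence the
$w_I=\bigwedge_{j\in I}w_j$ form an eigenbasis of $E(x)$, with distinct
eigenvalues $\prod_{j\in I}(1+xz_j)$. By Theorem \ref{main}, the algebra
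$QH\otimes\mathbb{F}$ is the direct sum of the ideals $\mathbb{F}w_I$. Each
contains a unique nonzero idempotent $\mathsf{b}_I$, the normalised Bethe
vector.

Let $s_j$ exchange $t_j$ and $t_{j+1}$, with indices modulo $N$. Following
\cite{GK}, define on $\cV[q^{-1}]$ the operators
\[
\bs_j=s_j\circ\bigl(1-q^{-\delta_{jN}}(t_j-t_{j+1})\sigma_j^+\sigma_{j+1}^-\bigr),
\qquad j=1,\ldots,N .
\]

\begin{theorem}[{\cite[Thm 1.3]{GK}}]
The $\bs_j$ define an action of the affine symmetric group on $\cV_n[q^{-1}]$
which commutes with $E(x)$ and $H(x)$. For $j<N$ they commute with all entries
of $M$ and $M'$, and $\bs_j\mathsf{b}_I=\mathsf{b}_{s_jI}$.
\end{theorem}

\begin{proof}
The elements $y-t_j$ are units of $U[q^{-1}]$. So $\mathbb{Z}^N\rtimes S_N$
acts semilinearly on $U[q^{-1}]$: permutations act on the $t_j$ and fix $y$,
and $\beta\in\mathbb{Z}^N$ multiplies by $\prod_j(y-t_j)^{\beta_j}$. Such an
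action also appears in \cite{GKM,KV}. For $j<N$ the transposition $(j\ j+1)$
changes only one basis vector, namely
\[
u_{j+1}\mapsto u_{j+1}+(t_j-t_{j+1})u_j .
\]
The affine reflection is $(1\ N)$ followed by multiplication by
$(y-t_1)/(y-t_N)$. It changes only
\[
u_1\mapsto u_1+(-1)^{n-1}q^{-1}(t_N-t_1)u_N .
\]
The $n$th exterior powers of these maps are $\bs_1,\ldots,\bs_N$, which gives
the group action. The maps commute with $Y$. So the $\bs_j$ commute with
$E(x)$, and by \eqref{HE} with $H(x)$. This also holds on $\cV_0$ and $\cV_N$,
where the transfer matrices are scalars symmetric in $t$.

Let $j<N$. Setting $q=0$ shows that $\bs_j$ commutes with $M_{00}$ and
$M'_{00}$, and it visibly commutes with $\sigma_1^+$ and $\sigma_N^-$. At each
site we have
\[
L_{a1}=xL_{a0}\sigma^+,\quad L_{1b}=\sigma^-L_{0b},\quad
L'_{a1}=x\sigma^+L'_{a0},\quad L'_{1b}=L'_{0b}\sigma^- .
\]
Hence all entries of $M$ and $M'$ are products of $x$ and these four
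operators.

Finally, $\bs_j$ fixes $|\emptyset\rangle$ and commutes with the generators
$E_r$, so it is a semilinear ring automorphism of $QH\otimes\mathbb{F}$. By
uniqueness of the roots, $s_jz_i=z_{s_ji}$. Thus $\bs_j\mathsf{b}_I$ is a
nonzero idempotent on which $E(x)$ acts by $\prod_{i\in s_jI}(1+xz_i)$, and it
equals $\mathsf{b}_{s_jI}$.
\end{proof}

\end{document}
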